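# Optimal hypotheses, constants and remainders in Ingham's Tauberian theorem for partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingham's theorem deduces the asymptotics of a nonnegative sequence from a real-axis asymptotic $F(t)\sim\chi(t)e^{\gamma/t}$ for its generating function, together with a bound in every nontangential sector. We determine exactly which angular bounds can replace Ingham's. We find the best constants when only one sector is available. We also prove a remainder theorem with best possible exponents: a relative error $\varepsilon$ on the real axis costs $\sqrt\varepsilon$ in the conclusion.

## 1. Setting and known results

Throughout, $b_n\ge0$, the series $F(z)=\sum_{n\ge0}b_ne^{-nz}$ converges for $\operatorname{Re}z>0$, and $A(N)=\sum_{n\le N}b_n$.

Fix $\gamma>0$. An *amplitude* is a function $\chi$, holomorphic near $H=\{\operatorname{Re}z\ge0,\ 0<|z|\le\delta\}$ and real on $(0,\delta]$, such that
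$$\chi(z)\sim\lambda z^\beta\operatorname{Log}(1/z)^\alpha\qquad(z\to0\text{ in }H)$$
for some $\lambda>0$ and $\alpha,\beta\in\mathbb R$. We take $\delta<\min(1,\gamma/3)$ so small that $\chi$ has no zeros in $H$. Put
$$\Phi(z)=\chi(z)e^{\gamma/z},\qquad z=x+iy=x(1+iu),\qquad w=\gamma/z=\xi+i\eta=\xi(1-iu).$$
Thus $\gamma/x=\xi(1+u^2)$. With an integer $N$ we associate
$$t=\sqrt{\gamma/N},\qquad P=\sqrt{\gamma N},\qquad M(N)=\frac{\chi(t)e^{2P}}{\sqrt{4\pi P}},\qquad m(N)=tM(N).$$
Consider the conditions
$$F(x)\sim\Phi(x)\qquad(x\to0^+),\tag{R}$$
$$F(z)\ll\chi(|z|)e^{\gamma/|z|}\qquad(z\to0,\ |u|\le\Delta).\tag{I$_\Delta$}$$

**Ingham's theorem** ([I], in the form given by Bringmann, Jennings-Shaffer and Mahlburg [BJM, Theorem 1.1]). *If (R) holds and $(\mathrm I_\Delta)$ holds for every $\Delta$, then $A(N)\sim M(N)$. If $b_n$ is weakly increasing, then also $b_N\sim m(N)$.*

This is the form in current use; see for example [BBR, PK]. For a single $\Delta$, Ingham's method gives upper and lower bounds for $A/M$ that tend to $1$ as $\Delta\to\infty$. An example of Avakumović and Karamata [AK], worked out in [BJM, §3.2], shows that (R) alone is insufficient.

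The methods of Hayman [H], Feigin and Yashchin [FY] and Báez-Duarte [B] require control on a whole circle or vertical line. Wright's circle method, as formulated by Ngo and Rhoades [NR], gives error terms, but assumes an asymptotic formula in a complex sector and an exponential saving on the rest of the circle. Optimal remainders are known for the Ingham–Karamata theorem [D], which does not concern singularities of the type $e^{\gamma/z}$.

I know of no earlier classification of the admissible angular bounds in Ingham's theorem, and of no determination of its best constants or best remainder. We obtain all three in the setting of [BJM, Theorem 1.1]. We do not treat the more general exponents $e^{\varphi(z)}$ allowed in [I].

## 2. New results

A *profile* is an even, locally bounded function $r:\mathbb R\to[0,\infty)$. It defines the condition
$$\text{for every }U>0:\qquad F(z)-\Phi(z)\ll_U\Phi(x)e^{-\xi r(u)^2}\qquad(x\to0^+,\ |u|\le U).\tag{T$_r$}$$
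For real $v$ and bounded $u$, direct calculation gives
$$\big|\chi(z)e^{(1+iv)^2w}\big|\asymp\Phi(x)e^{-\xi(u-v)^2}.\tag{1}$$
Taking $v=0$ shows that $\Phi(z)$ may be omitted from $(\mathrm T_r)$ if $r(u)\le|u|$. The condition is then just an upper bound for $|F|$. Every sectorial bound $F(z)\ll\chi(|z|)e^{h(\arg z)/|z|}$ with $h$ even and $\gamma\cos\phi\le h(\phi)\le\gamma/\cos\phi$ has this form. Ingham's hypothesis corresponds to
$$r_I(u)=\big(1+u^2-\sqrt{1+u^2}\big)^{1/2},\qquad |u|/\sqrt2\le r_I(u)\le|u|.$$
Given (R), the value $r(u)=0$ imposes nothing, because $|F(z)|\le F(x)$.

Write $D(u,\rho)$ for the open disc in $\mathbb C$ with centre $u$ and radius $\rho$. Set
$$\Omega_U=\bigcup_{-U\le u\le U}D(u,r(u)),\qquad\Omega=\bigcup_U\Omega_U,\qquad L=\sup\{\ell\ge0:(0,\ell)\subset\Omega\}.$$
We say that $r$ has the *wedge property* if some $\Omega_U$ contains $\{\zeta:0<|\zeta|<\psi,\ |\arg\zeta|<\psi\}$ for some $\psi>0$. Finally let
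$$k_-(L)=\frac{2\pi/L}{e^{2\pi/L}-1},\qquad k_+(L)=\frac{2\pi/L}{1-e^{-2\pi/L}},\qquad k_\pm(\infty)=1.$$

**Theorem 1.** *(a) If $r$ has the wedge property, then (R) and $(\mathrm T_r)$ imply*
$$k_-(L)\le\liminf_{N\to\infty}\frac{A(N)}{M(N)}\le\limsup_{N\to\infty}\frac{A(N)}{M(N)}\le k_+(L).\tag{2}$$

*In (b) and (c), assume $\sup_u(r(u)^2-u^2)<1$, as is automatic when $r(u)\le|u|$.*

*(b) If $\Omega\cap(0,\infty)=(0,L)$ with $0<L<\infty$, neither constant in (2) can be improved.*

*(c) Conditions (R) and $(\mathrm T_r)$ imply $A(N)\sim M(N)$ for all nonnegative sequences if and only if $r$ has the wedge property and $L=\infty$.*

**Corollary 2.** *Assume (R).*

*(i) Ingham's conclusion holds if his bound is assumed only on the rays $u=5^{-j}$, uniformly in $j\ge0$, and on any one sequence of rays with $u\to\infty$.*

*(ii) Let $Q>1$. Ingham's bound on the rays $u=Q^j$, $j\in\mathbb Z$, uniformly for bounded $u$, is a sufficient hypothesis if and only if $Q<3+2\sqrt2$.*

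*(iii) Condition $(\mathrm I_\Delta)$ for a single $\Delta$ implies (2) with $L=\Delta+r_I(\Delta)$. Both constants are best possible.*

*(iv) With no complex hypothesis, $F(x)=\Phi(x)(1+O(e^{-c/x}))$ with $c>0$ implies (2) with $L=\sqrt{c/\gamma}$. Both constants are best possible when $c<\gamma$.*

By (iv), the purely real version of Ingham's theorem is false even with an exponentially small relative error.

For the remainder theorem put
$$\varepsilon(t)=\exp(-t^{-1/7})+\sup_{t/2\le x\le2t}\big|F(x)/\Phi(x)-1\big|.$$

**Theorem 3.** *Assume (R). Suppose that for some $\theta,u_0\in(0,1]$,*
$$F(z)\ll\Phi(x)e^{-\theta\xi u^2}\qquad(x\to0^+,\ |u|\le u_0).\tag{3}$$
*Then for large $N$, uniformly in $\Delta\ge1$,*
$$\frac{A(N)}{M(N)}-1\ll\varepsilon(t)^\theta+t+\frac1\Delta+\frac1{\sqrt t}\int_{u_0}^\Delta\frac{|F(t+iut)|}{\Phi(t)}\,\frac{du}u.$$

Ingham's bound in any one sector gives (3) with $\theta=1/2$. Letting $N\to\infty$ and then $\Delta\to\infty$ recovers his theorem.

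**Theorem 4.** *Let $\mu>0$ and $0<\nu<1$. Suppose that $F(x)=\Phi(x)(1+O(x^\mu))$, that $(\mathrm I_{u_0})$ holds for one $u_0\in(0,1]$, and that $F(z)\ll x^3\Phi(x)$ for $u_0x\le|y|\le x^{1-\nu}$ as $x\to0^+$. Then*
$$A(N)=M(N)\Big(1+O\big(N^{-\mu/4}+N^{-\nu/2}\big)\Big).\tag{4}$$
*For no $\mu,\nu$ can $O$ be replaced by $o$, even if Ingham's bound holds uniformly throughout $|y|\le x^{1-\nu}$.*

**Increasing sequences.** If $b_n$ is weakly increasing, Theorem 1, Corollary 2 and Theorem 4 also hold for $b_N/m(N)$ in place of $A(N)/M(N)$. To see this, apply them to $b_n-b_{n-1}$ and the amplitude $(1-e^{-z})\chi(z)$. This may weaken $x^3$ to $x^2$ in Theorem 4, but the proof uses only $x^2$. The optimality statements transfer by taking partial sums of the examples.

## 3. Two tools

### Smoothing

We use the extremal functions of Graham and Vaaler [GV]; see also [K, Chapter III]. Let $E(v)=e^{-v}\mathbf 1_{v\ge0}$ and $\widehat K(u)=\int K(v)e^{-iuv}dv$. After rescaling, their result reads as follows.

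*For each $\Delta>0$ there are continuous integrable functions $K_-\le E\le K_+$ such that $\widehat K_\pm$ is supported in $[-\Delta,\Delta]$ and $\widehat K_\pm(0)=k_\pm(\Delta)$.*

Since $k_+(\Delta)-k_-(\Delta)=2\pi/\Delta$, we have
$$\Big|\widehat K_\pm(u)-\frac1{1+iu}\Big|\le\frac{2\pi}\Delta.\tag{5}$$
Now $e^{-Nt}A(N)=\sum_nb_ne^{-nt}E(t(N-n))$. Replacing $E$ by $K_\pm$ and using Fourier inversion gives
$$J_-\le\frac{A(N)}{M(N)}\le J_+,\qquad J_\pm=\sqrt{\frac P\pi}\int_{-\Delta}^\Delta\widehat K_\pm(u)e^{iuP}\frac{F(t+iut)}{\Phi(t)}\,du.\tag{6}$$
We also record that
$$e^{iuP}\frac{\Phi(t+iut)}{\Phi(t)}=\frac{\chi(t+iut)}{\chi(t)}\exp\Big(-\frac{Pu^2}{1+iu}\Big).\tag{7}$$

### Angular bounds improve themselves

The next lemma rests on the classical convexity of the Phragmén–Lindelöf indicator. We need it with no loss in the exponent.

**Lemma 5.** *Assume (R) and $(\mathrm T_r)$. Fix $U$ and let $d(v)=\operatorname{dist}(v,\mathbb C\setminus\Omega_U)$. Then $(\mathrm T_d)$ holds.*

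*Proof.* Take any $V>U$ with $\Omega_U\subset D(0,V)$. On $[-V,V]$ put $\rho=r\mathbf 1_{[-U,U]}$ and $g(u)=1+u^2-\rho(u)^2$. For suitable $C$ and $w_0$, the function $G(w)=(F(z)-\Phi(z))/\chi(z)$ satisfies
$$\log|G(w)|\le C+\xi g(u)\qquad(|u|\le V,\ |w|\ge w_0).$$

Let $-V\le u_1<u_2\le V$, and let $\ell$ be the affine function agreeing with $g$ at $u_1$ and $u_2$. Since $\xi\ell(u)$ is linear in $(\xi,\eta)$, the function $\log|G|-\xi\ell(u)$ is subharmonic in the region $\{|w|>w_0,\ u_1<u<u_2\}$. It is at most $O(|w|)$ there, and at most $C'=C+2w_0\sup|g|$ on the boundary. The region lies in a sector of opening less than $\pi$, so Phragmén–Lindelöf gives the bound $C'$ throughout.

The constant $C'$ does not depend on $u_1,u_2$. Taking the infimum over chords, we obtain
$$\log|G(w)|\le C'+\xi g^c(u),$$
where $g^c$ is the greatest convex minorant of $g$ on $[-V,V]$. It remains to prove $g^c(v)\le1+v^2-d(v)^2$ for $|v|<V$.

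Let $\ell$ now be a supporting line of $g^c$ at $v$, and write
$$q(u)=1+u^2-\ell(u)=(u-p)^2+s.$$
Then $q\ge\rho^2$ on $[-V,V]$, and we must show $q(v)\ge d(v)^2$.

If $|p|\le V$, then $s=q(p)\ge0$. The inequality $q\ge\rho^2$ says that $p+i\sqrt s\notin\Omega_U$. Hence $d(v)^2\le(v-p)^2+s=q(v)$.

If $p>V$, then
$$q(v)=(V-v)^2+2(V-v)(p-V)+q(V)\ge(V-v)^2\ge d(v)^2.$$
The case $p<-V$ is symmetric. ∎

## 4. Proof of Theorem 1(a)

Fix $0<\Delta<L$. By the wedge property and compactness, some $\Omega_U$ contains both a wedge and $(0,\Delta]$. By symmetry, $d(u)\ge c|u|$ for $|u|\le\Delta$, with some $c>0$. Lemma 5 and (1) give
$$F(t+iut)\ll\Phi(t)e^{-c'Pu^2}\qquad(|u|\le\Delta)\tag{8}$$
for some $c'>0$.

Put $f(w)=F(z)/\Phi(z)-1$. The trivial bound $|F(z)|\le F(x)$ and (1) give $f(w)\ll e^{\eta^2/\xi}$ for $|\eta|\le\xi$ and large $\xi$. So the holomorphic functions $\zeta\mapsto f(P+\sqrt P\zeta)$ are locally uniformly bounded as $P\to\infty$. By (R) they tend to $0$ for real $\zeta$. By Vitali's theorem they tend to $0$ locally uniformly.

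For $u=\tau/\sqrt P$ with $\tau$ fixed, the point $z=t+iut$ corresponds to $w=P+\sqrt P(-i\tau+o(1))$. Hence $F(z)\sim\Phi(z)$ there.

Substitute $u=\tau/\sqrt P$ in (6). By (7), (8) and dominated convergence,
$$J_\pm\to\pi^{-1/2}\,\widehat K_\pm(0)\int_{\mathbb R}e^{-\tau^2}d\tau=k_\pm(\Delta).$$
Let $\Delta\to L$. ∎

## 5. The remainder estimates

*Proof of Theorem 3.* We estimate $J_\pm$ in three steps.

**Step 1: the range $u_0\le|u|\le\Delta$.** Here (5) gives $\widehat K_\pm(u)\ll1/|u|$. This range contributes the last term of the theorem.

**Step 2: the contribution of $\Phi$ for $|u|\le u_0$.** By (5) and (7), replacing $\widehat K_\pm(u)$ by $1/(1+iu)$ costs $O(1/\Delta)$. The range $|u|>P^{-2/5}$ then contributes $O(1/P)$. For $|u|\le P^{-2/5}$, Cauchy's estimates give
$$\frac{\chi(t+iut)}{(1+iu)\chi(t)}=1+c_tu+O(u^2),\qquad c_t\ll1,$$
while
$$\exp\Big(-\frac{Pu^2}{1+iu}\Big)=e^{-Pu^2}\big(1+iPu^3+O(Pu^4+P^2u^6)\big).$$
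The odd terms integrate to zero. The contribution of $\Phi$ is therefore $1+O(t+1/\Delta)$.

**Step 3: the contribution of $F-\Phi$ for $|u|\le u_0$.** Put
$$\Lambda=\log(1/\varepsilon(t)),\qquad\kappa=\max(1-\theta,1/\Lambda),\qquad T=\sqrt{\Lambda/\kappa},\qquad Y=T\sqrt P.$$
Then $\Lambda\to\infty$, $\Lambda\ll P^{1/7}$ and $Y\le\Lambda\sqrt P=o(P^{3/4})$. With $f$ as in §4, (1) and (3) give $f(w)\ll e^{\kappa\eta^2/\xi}$ for $|\eta|\le u_0\xi$.

On the rectangle $|\xi-P|\le P^{3/4}$, $0\le\eta\le Y$ we therefore have
$$\log|f|\le\Lambda P/\xi+O(1)=\Lambda+O(1).$$
On its lower side, $\log|f|\le-\Lambda$. Consider the subharmonic function
$$\log|f(w)|+\Lambda-\frac{2\Lambda\eta}Y-\frac{\operatorname{Re}\big((w-P)^2\big)}{Y^2}.$$
It is at most $O(1)$ on the two horizontal sides. On the vertical sides it is at most $2\Lambda-P^{1/2}/\Lambda^2+O(1)$, which is also at most $O(1)$. By the maximum principle and conjugation,
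$$\log|f(w)|\le-\Lambda+2\Lambda|\eta|/Y+O(1)\qquad(|\xi-P|\le Y,\ |\eta|\le Y).\tag{9}$$

Now let $z=t+iut$ with $|u|\le u_0$, and put $\tau=|u|\sqrt\xi=|u|\sqrt{P/(1+u^2)}$. Then $|\Phi(z)|\asymp\Phi(t)e^{-\tau^2}$ and $\sqrt P\,|du|\asymp|d\tau|$.

If $\tau\le T$, then $|\eta|\le\tau\sqrt P\le Y$ and $0\le P-\xi=|u\eta|\le Y$. So (9) gives
$$\frac{|F(z)-\Phi(z)|}{\Phi(t)}\ll e^{-\Lambda+2\tau\sqrt{\kappa\Lambda}-\tau^2}=e^{-(1-\kappa)\Lambda}e^{-(\tau-\sqrt{\kappa\Lambda})^2}.$$
Since $1-\kappa\ge\theta-1/\Lambda$, the integral of this over $\tau$ is $O(e^{-\theta\Lambda})$.

If $\tau>T$, the same quotient is $O(e^{-\theta\tau^2})$ by (3). Since $T^2\ge\Lambda$, its integral is again $O(e^{-\theta\Lambda})$. Thus Step 3 contributes $O(\varepsilon(t)^\theta)$, and (6) completes the proof. ∎

*Proof of (4).* Take $\theta=1/2$ and $\Delta=t^{-\nu}$. Even the bound $F(z)\ll x^2\Phi(x)$ makes the last term of Theorem 3 at most $O(t^{3/2}\log(1/t))$. The total error is $O(t^{\mu/2}+t^\nu)$, and $t\asymp N^{-1/2}$. ∎

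## 6. Sequences with a prescribed singularity

Let $G$ be holomorphic near $H$ and real on $(0,\delta]$. For $0<\rho\le\delta$, let $\mathcal C_\rho$ run from $-i\delta$ to $-i\rho$, around the right half of the circle $|\zeta|=\rho$, and from $i\rho$ to $i\delta$. The real numbers
$$c_n(G)=\frac1{2\pi i}\int_{\mathcal C_\rho}G(\zeta)e^{n\zeta}\,d\zeta$$
do not depend on $\rho$. Below, $\Psi$ is always a function of $w=\gamma/z$.

**Lemma 6.**

*(i) The series $\sum_{n\ge0}c_n(G)e^{-nz}$ converges for $\operatorname{Re}z>0$. It equals $G(z)+O(1)$ when also $|z|\le\delta/2$.*

*(ii) We have $\sum_{n\le N}c_n(G)=c_N\big(G/(1-e^{-z})\big)+O(1)$.*

*(iii) Uniformly for $a$ in compact subsets of $\operatorname{Re}a>0$,*
$$c_N(\chi e^{a^2w})\sim m(N)\,a^{\beta+1/2}e^{2(a-1)P}.$$

*(iv) Suppose $\Psi$ is holomorphic and $O(e^{|w|/2})$ on $\{\operatorname{Re}w\ge0,\ |w|\ge\gamma/\delta\}$. Then*
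$$\frac{c_N(\Phi\Psi)}{m(N)}=\sqrt{\frac P\pi}\int_{-\pi/3}^{\pi/3}g_t(\phi)e^{2P(\cos\phi-1)}\Psi(Pe^{-i\phi})\,d\phi+O(e^{-P/3}).$$
*Here $g_t(\phi)=e^{i\phi}\chi(te^{i\phi})/\chi(t)$ is bounded and tends to $1$ as $(t,\phi)\to(0,0)$.*

*Proof.* (i) For $\rho<\operatorname{Re}z$, the sum equals $\frac1{2\pi i}\int_{\mathcal C_\rho}G(\zeta)(1-e^{\zeta-z})^{-1}d\zeta$. Move the contour to $\mathcal C_\delta$. The pole at $\zeta=z$ contributes $G(z)$, and the remaining integral is bounded for $|z|\le\delta/2$.

(ii) Use $\sum_{n=0}^Ne^{n\zeta}=(e^{N\zeta}-e^{-\zeta})/(1-e^{-\zeta})$.

(iii) Take $\rho=|a|t$. On the straight pieces,
$$|e^{a^2\gamma/\zeta+N\zeta}|\le\exp\big(2P\operatorname{Re}a\cdot|\sin\arg a|\big)$$
and $\chi(\zeta)\ll t^{-O(1)}$, so these pieces are negligible. On the arc put $\zeta=ate^{i\phi}$, so that $a^2\gamma/\zeta+N\zeta=2aP\cos\phi$. The range of $\phi$ lies in $(-\pi,\pi)$ and contains a fixed neighbourhood of $0$. Laplace's method gives
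$$c_N\sim\frac{at}{2\pi}\,a^\beta\chi(t)\,e^{2aP}\sqrt{\frac\pi{aP}},$$
which is the claim.

(iv) Take $\rho=t$. The arc $|\arg\zeta|\le\pi/3$ gives the stated integral. Elsewhere the integrand is $O(t^{-O(1)}e^{3P/2})$. ∎

Whenever $c_n(G)\ge0$ for large $n$, we call $b_n=\max(c_n(G),0)$ *the sequence of $G$*. By (i), it satisfies $F=G+O(1)$ near $0$.

By (ii), its partial sums can be computed from (iii) and (iv) using the amplitude $\chi/(1-e^{-z})$. This replaces $\beta$ by $\beta-1$ and $m(N)$ by $(1+o(1))M(N)$.

## 7. Proof of Theorem 1(b), (c) and Corollary 2

The assumption $\sup(r(u)^2-u^2)<1$ makes the right side of $(\mathrm T_r)$ tend to infinity, uniformly for bounded $u$. It therefore suffices to check (R) and $(\mathrm T_r)$ for $G$ in place of $F$.

### Part (b)

Let $J\ge2$ be an integer and $a_k=1+ikL$. Put $f_0=1$ and $f_k=(1-1/J)(1-|k|/J)$ for $0<|k|<J$. Define
$$G=\chi\sum_{|k|<J}f_k\,a_k^{-\beta-1/2}e^{a_k^2w}.$$
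The term $k=0$ is $\Phi$, and (1) gives (R). For $k\ne0$ we have $kL\notin\Omega$, that is, $|u-kL|\ge r(u)$ for all $u$. So (1) also gives $(\mathrm T_r)$.

By Lemma 6(iii) and positivity of the Fejér kernel,
$$c_N(G)/m(N)=\sum_kf_ke^{2ikLP}+o(1)\ge1/J+o(1).$$
Thus the sequence of $G$ is defined. It satisfies
$$\frac{A(N)}{M(N)}=\sum_{|k|<J}\frac{f_ke^{ik\vartheta}}{1+ikL}+o(1),\qquad\vartheta=2L\sqrt{\gamma N}.\tag{10}$$
Every point of $\mathbb R/2\pi\mathbb Z$ is a limit point of these values $\vartheta$, since they tend to infinity with steps tending to $0$.

The numbers $1/(1+ikL)$ are the Fourier coefficients of $k_+(L)e^{-\vartheta/L}$ on $(0,2\pi)$. By Fejér's theorem, the sum in (10) tends pointwise to this function as $J\to\infty$. Its supremum is $k_+(L)$ and its infimum is $k_-(L)$. This proves (b).

### Part (c)

Sufficiency is part (a). Suppose the wedge property holds but $L<\infty$. Then $L>0$, and $\pm L\notin\Omega$ because $\Omega$ is open and symmetric. The construction above with $J=2$ applies, and (10) has no limit.

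Now suppose the wedge property fails. Put $v_0=1$. For $k\ge1$ choose inductively
$$v_k+is_k\notin\Omega_k,\qquad0<v_k\le8^{-k}v_{k-1},\qquad|s_k|\le2^{-k}v_k.$$
Let $\sigma_k=4^{-k}v_k^2$. Then $\sigma_k\ge\max(s_k^2,v_k^4)$ and $\sigma_{k+1}/\sigma_k\le64^{-k}$. Define
$$\Psi=\sum_{k\ge1}\Psi_k,\qquad\Psi_k(w)=\frac{\cos(2v_kw)e^{-v_k^2w}}{\Gamma(\sigma_kw)}.$$
Note that
$$e^w\cos(2vw)e^{-v^2w}=\tfrac12\big(e^{(1+iv)^2w}+e^{(1-iv)^2w}\big).\tag{11}$$

Stirling's formula gives $1/\Gamma(\zeta)\ll|\zeta|e^{2|\zeta|}$ for $\operatorname{Re}\zeta\ge0$. For all $U,C>0$ it also gives
$$1/\Gamma(\zeta)\ll_{U,C}|\zeta|e^{-C\operatorname{Re}\zeta}\qquad(|\operatorname{Im}\zeta|\le U\operatorname{Re}\zeta).\tag{12}$$
Since $\sum\sigma_k<\infty$, the function $\Psi$ is entire, and it is $O(e^{|w|/2})$ for $\operatorname{Re}w\ge0$. We show that $G=\Phi(1+c\Psi)$ gives a counterexample for small $c>0$. We use the bound $\sum_k\sigma_kXe^{-\sigma_kX}\ll1$, which holds uniformly in $X>0$ by lacunarity.

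*Condition (R).* For real $w\to\infty$, dominated convergence gives
$$\Psi(w)\ll\sum_k4^{-k}\,v_k^2w\,e^{-v_k^2w}\to0.$$

*Condition $(\mathrm T_r)$.* Let $|u|\le U$. By (1), (11) and (12),
$$\Phi\Psi_k\ll_{U,C}\Phi(x)\,\sigma_k\xi\,e^{-C\sigma_k\xi}\max_\pm e^{-\xi(u\pm v_k)^2}.$$
For $k\ge U$ we have $(u\pm v_k)^2+\sigma_k\ge r(u)^2$. Taking $C=2$, these terms sum to $O(\Phi(x)e^{-\xi r(u)^2})$. Each of the finitely many terms with $k<U$ obeys the same bound on taking $C$ large.

*Positivity.* Let $I_k$ be the contribution of $\Psi_k$ to the main term in Lemma 6(iv). Put $\phi_k=\arctan\big(2v_k/(2-v_k^2)\big)$. For $w=Pe^{-i\phi}$ with $|\phi|\le\pi/3$,
$$\begin{aligned}e^{2P(\cos\phi-1)}\big|\cos(2v_kw)e^{-v_k^2w}\big|&\le\exp\Big(P\sqrt{4+v_k^4}\,\cos(|\phi|-\phi_k)-2P\Big)\\&\le\exp\big(\sigma_kP-\tfrac12P(|\phi|-\phi_k)^2\big).\end{aligned}\tag{13}$$
Also $1/\Gamma(\sigma_kw)\ll\sigma_kPe^{-2\sigma_kP}$ by (12). Hence $I_k\ll\sigma_kPe^{-\sigma_kP}$, and so $c_N(\Phi\Psi)\ll m(N)$. For small $c$, the sequence of $G$ is defined.

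*Failure of the conclusion.* Choose $N_k$ such that $P_k=\sqrt{\gamma N_k}$ satisfies $\sigma_kP_k\to1$ and $\cos(2v_kP_k)\to1$. This is possible because $1/v_k=o(1/\sigma_k)$ and successive values of $P$ differ by $o(1)$.

At $N=N_k$, lacunarity gives $\sum_{j\ne k}I_j=o(1)$. By (13), the range $|\phi|>\phi_k+P_k^{-1/4}$ contributes $o(1)$ to $I_k$, with or without the factor $1/\Gamma(\sigma_kw)$. On the remaining range this factor tends uniformly to $1$. By (13) again, it may be deleted at a cost of $o(1)$.

Then (11) and Lemma 6(iii), (iv) give $I_k=\cos(2v_kP_k)+o(1)\to1$. The same calculation for the amplitude $\chi/(1-e^{-z})$ gives $A(N_k)/M(N_k)\to1+c$. ∎

### Proof of Corollary 2

For (i) and (ii), take $r=r_I$ on the given rays and their reflections, and $r=0$ elsewhere.

The discs $D(1,1/\sqrt2)$ and $D(Q,Q/\sqrt2)$ overlap exactly when $Q<3+2\sqrt2$. They then cover a neighbourhood of $[1,Q]$. Since $r_I(u)\ge u/\sqrt2$, scaling by powers of $Q$ gives the wedge property and $L=\infty$. This proves sufficiency in (ii).

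In (i), the discs centred at $5^{-j}$ likewise cover a wedge and $(0,1]$. Since $u-r_I(u)<1/2$ for $u\ge1$, the other discs cover $[1/2,\infty)$.

For necessity in (ii), let $Q\ge3+2\sqrt2$ and $u_j=Q^j$. For large negative $j$ consider
$$\zeta_j=(1+2^{-1/2})u_j+iu_{j+1}^2.$$
Because $r_I(u)^2\le u^2/2+u^4/8$, this point lies outside the discs centred at $u_j$ and $u_{j+1}$. The discs with smaller centres lie in $\operatorname{Re}\zeta<u_j$. Those with larger centres lie in $\operatorname{Re}\zeta>u_{j+2}/5>5u_j$, because
$$u-r_I(u)\ge\frac u{2+2\sqrt{1+u^2}}$$
and the right side is increasing. Thus $\zeta_j\notin\Omega$. Both $\zeta_j$ and $\arg\zeta_j$ tend to $0$ as $j\to-\infty$, so the wedge property fails.

For (iii) take $r=r_I\mathbf 1_{[-\Delta,\Delta]}$. For (iv) take $r=\sqrt{c/\gamma}\,\mathbf 1_{\{0\}}$. In both cases the wedge property holds and $\Omega\cap(0,\infty)=(0,L)$ with the stated $L$. Apply Theorem 1(a) and (b). ∎

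## 8. Optimality in Theorem 4

The sequence of $\Phi$ satisfies the real-axis hypothesis, and satisfies Ingham's bound uniformly in $|y|\le x^{1-\nu}$. That uniform bound implies both complex hypotheses of Theorem 4.

We construct two more sequences with these properties. Their partial sums differ from those of the sequence of $\Phi$ by amounts that are not $o(N^{-\mu/4}M(N))$ and not $o(N^{-\nu/2}M(N))$, respectively. Using the one that corresponds to the larger error term shows that (4) cannot always hold with $o$.

### The exponent $\mu/4$

Put $B=\sqrt{8\mu}$ and
$$\Psi(w)=w^{-\mu}\cos\big(B\sqrt{w\operatorname{Log}w}\big),\qquad G=\Phi(1+\Psi).$$
On the real axis, $G=\Phi(1+O(x^\mu))$.

For $w=|w|e^{i\phi}$ with $|\phi|\le\pi/2$, put $\ell=\log|w|$ and $X=|w|^{1/2}|\sin(\phi/2)|$. Then $|w|-\xi=2X^2$ and
$$\big|\operatorname{Im}\sqrt{w\operatorname{Log}w}\big|=X\sqrt\ell\,(1+O(1/\ell)).$$
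Consequently
$$\log|\Psi|\le-\mu\ell+BX\sqrt\ell\,(1+O(1/\ell))\le-\mu\ell+2X^2+\frac{B^2\ell}8+O(1)=|w|-\xi+O(1).$$
So $G$ satisfies Ingham's bound in the whole half-disc.

Apply Lemma 6(iv), now with $\ell=\log P$. Since $\Psi(Pe^{-i\phi})\ll\exp(C|\phi|\sqrt{P\ell})$, the range $|\phi|>P^{-2/5}$ contributes less than any power of $1/P$. For $|\phi|\le P^{-2/5}$ and $w=Pe^{-i\phi}$,
$$2P(\cos\phi-1)=-P\phi^2+o(1),\qquad B\sqrt{w\operatorname{Log}w}=B\sqrt{P\ell}-iZ\phi+o(1),$$
where $Z=\frac B2\sqrt{P\ell}\,(1+1/\ell)$.

Write the cosine as a sum of two exponentials and evaluate the Gaussian integrals. Since $Z^2/(4P)=\mu\ell/2+\mu+o(1)$, we obtain
$$\frac{c_N(\Phi\Psi)}{m(N)}=e^\mu P^{-\mu/2}\Big(\cos\big(B\sqrt{P\log P}\big)+o(1)\Big).$$
In particular, the sequence of $G$ is defined. By Lemma 6(ii), the same formula holds for $\sum_{n\le N}c_n(\Phi\Psi)/M(N)$. The cosine has upper limit $1$ and $P^{-\mu/2}\asymp N^{-\mu/4}$, as required.

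### The exponent $\nu/2$

Let $\rho=(1+\nu)/2\in(1/2,1)$ and
$$p(s)=s^{-\beta/2-3/4}(\operatorname{Log}s)^\alpha e^{2\sqrt{\gamma s}},\qquad d_n=p(n)\cos(Kn^\rho)\quad(n\ge2),$$
with $d_0=d_1=0$. Note that $p(n)\asymp m(n)$. We claim that, for a suitable constant $K$,
$$\sum_nd_ne^{-nz}=O(1)\qquad(x\to0^+,\ |y|\le x^{1-\nu}).\tag{14}$$

By conjugation it suffices to bound $\sum_{n\ge2}h(n)$, where $h(s)=p(s)e^{iKs^\rho-sz}$. For $\operatorname{Re}s\ge2$ we have
$$h(s)\ll\exp\big(C|s|^\rho-x\operatorname{Re}s+|\operatorname{Im}s|\big).$$
So the Abel–Plana formula [O, Chapter 8] applies:
$$\sum_{n\ge2}h(n)=\int_2^\infty h(s)\,ds+\frac{h(2)}2+i\int_0^\infty\frac{h(2+i\tau)-h(2-i\tau)}{e^{2\pi\tau}-1}\,d\tau.$$
The last two terms are bounded uniformly for small $z$.

For $s=\sigma+i\tau$ with $\sigma\ge2$ and $0\le\tau\le\sigma$, we have $\operatorname{Im}s^\rho\ge\rho\tau|s|^{\rho-1}\ge\tau\sigma^{\rho-1}/3$. Hence, with $C_0>0$ independent of $K$,
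$$\log|h(s)|\le C_0\sqrt\sigma-x\sigma+\tau\big(|y|-K\sigma^{\rho-1}/3\big).$$
Put $R=(C_0+1)^2$, $S=R/x^2$ and $K=3(R+1)$. For $\sigma\le S$ we have $|y|\le(R/S)^{1-\rho}\le R\sigma^{\rho-1}$.

Deform $[2,\infty)$ to the polygonal path $2\to2+2i\to S+iS\to S\to+\infty$. The first segment contributes $O(1)$. On the second, $\log|h|\le C_0\sqrt\sigma-\sigma^\rho$. On the last two, $\log|h|\le-\sqrt\sigma$. This proves (14).

For small $c>0$, the numbers $c_n(\Phi)+cd_n$ are eventually positive. By (14), the sequence $b_n=\max(c_n(\Phi)+cd_n,0)$ has $F=\Phi+O(1)$ in $|y|\le x^{1-\nu}$. It therefore satisfies all the hypotheses.

There are arbitrarily large intervals $(N,N']$ of length $\asymp N^{1-\rho}$ on which $\cos(Kn^\rho)\ge1/2$. Their length is $o(\sqrt N)$, so $m(n)\asymp m(N)$ on them. Thus
$$\sum_{N<n\le N'}d_n\gg N^{1-\rho}m(N)\asymp N^{-\nu/2}M(N).$$
Hence $\sum_{n\le N}d_n$ is not $o(N^{-\nu/2}M(N))$. This completes the proof of Theorem 4. ∎
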